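# All-policy realizability and coverability suffice for online reinforcement learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for reinforcement learning under coverage conditions usually assume that the function class is closed under Bellman backups. The alternative assumption, that the class contains the value function of every policy, has been known to suffice for linear classes and for simulators that can be reset. We show that it suffices for an arbitrary class $\mathcal F$ and ordinary episodes. If the coverability coefficient is $C$ and the horizon is $H$, an $\varepsilon$-optimal policy can be learned from a number of episodes polynomial in $C$, $H$, $\log|\mathcal F|$ and $1/\varepsilon$, whatever the numbers of states and actions. The procedure resembles the focused generalized method of moments of Fan and Liao. Each candidate is tested only on its own support, and false supports are removed by over-identification. We also give a bound of order $\varepsilon^{-2}\log|\mathcal F|$ for offline trajectories under concentrability.

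## 1. Introduction

In modern reinforcement learning the number of states is far larger than the sample size. Value functions are therefore estimated within a class $\mathcal F$, and the sample size should grow only with $\log|\mathcal F|$. The optimal action-value function is identified by the conditional moment restriction

$$
E\big[Q^*(s_h,a_h)-r_h-\max_aQ^*(s_{h+1},a)\,\big|\,s_h,a_h\big]=0. \tag{1.1}
$$

The next state in (1.1) is endogenous. To detect that a candidate $g$ violates the restriction, one needs an instrument correlated with the conditional mean of its residual. The usual source of such instruments is *Bellman completeness*:

$$
E\big[r_h+\max_ag(s_{h+1},a)\,\big|\,s_h,a_h\big]\in\mathcal F\qquad\text{for all }g\in\mathcal F. \tag{1.2}
$$

See Chen and Jiang (2019), Jin, Liu and Miryoosefi (2021) and Xie et al. (2023). Condition (1.2) constrains every false candidate, and adding a single function to $\mathcal F$ can destroy it.

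The classical alternative, which underlies policy iteration, is *all-policy realizability*:

$$
Q^\pi\in\mathcal F\qquad\text{for every policy }\pi, \tag{1.3}
$$

up to a small approximation error. It involves only true value functions, and it survives any enlargement of $\mathcal F$. Neither condition makes exploration possible by itself. For that we use the *coverability* condition of Xie et al. (2023),

$$
\sum_{s,a}\sup_\pi P^\pi(s_h=s,\ a_h=a)\le C,\qquad h=1,\dots,H. \tag{1.4}
$$

They proved that (1.2) and (1.4) give polynomial sample complexity. The question we settle is whether (1.3) and (1.4) do so as well. Theorem 4.1 shows that they do.

Our procedure resembles that of Fan and Liao (2014), who studied sparse regression with endogenous regressors. Their focused generalized method of moments (FGMM) imposes on a candidate only the moment conditions indexed by its own support. It uses two sets of conditions, so that a false support cannot satisfy both. Here the *support* of a candidate is the set of states at which it prescribes a departure from a default action. Under (1.3), valid instruments exist on the true support, but possibly nowhere else. We therefore require each candidate to explain, with one function, the errors that a rival makes on the candidate's support under two different sampling policies. The true candidate can always do this. When a randomly drawn rival fails for no visible reason, coverability implies that an inverse polynomial fraction of the candidates cannot.

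The closest earlier results are of two kinds. For a linear class with known features, Weisz, György and Szepesvári (2023) proved that (1.3) suffices online, with no coverage condition. Tkachuk, Weisz and Szepesvári (2024) proved the linear analogue for offline trajectories under concentrability. We take from these papers the device of skipping states at which the action hardly matters. Their methods for locating those states use linear geometry.

For general classes, Mhammedi, Foster and Rakhlin (2024) dispensed with (1.2) by allowing resets to visited states. With resets, realizability of $Q^*$ and (1.4) are enough, and they also gave a more efficient algorithm under all-policy realizability and the stronger pushforward coverability. Without resets, known results replace (1.2) by a low Bellman rank [Jiang et al. (2017)] or by a second class containing density ratios [Amortila et al. (2024)]. To our knowledge, no polynomial bound was known under (1.3) and (1.4) alone.

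Lower bounds point the other way. With isolated offline transitions, (1.3) and concentrability are insufficient [Foster et al. (2022)]. With offline trajectories, realizability of a single value function is insufficient for policy evaluation [Jia et al. (2024)]. Further lower bounds for related models are in Li (2026) and Liu, Snyder and Wei (2026). Theorem 5.1 shows that trajectories, concentrability and (1.3) together are sufficient for any class.

Section 2 derives a necessary condition for a support to be the true one. Section 3 defines the procedure and explains its construction. Section 4 gives the online guarantee, and Section 5 treats offline data. Section 6 concludes. All proofs are in the Appendix.

*Notation.* We write $x_h=(s_h,a_h)$ and $N=|\mathcal F|\ge2$. For a function $g$ of $(s,a)$, let $V_g(s)=\max_ag(s,a)$, and let $a_g(s)$ be a fixed maximizer. All functions are zero at layer $H+1$. The indicator is $I\{\cdot\}$, the positive and negative parts of $u$ are $u_+$ and $u_-$, and $\operatorname{sgn}(0)=1$.

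## 2. A necessary condition for the true support

### 2.1. The model

The state space is a union of disjoint countable layers $\mathcal S_1,\dots,\mathcal S_H$, and the action set $\mathcal A$ is finite. An episode starts from a random $s_1$. Given the past, the law of $(r_h,s_{h+1})$ depends only on $x_h$. Rewards are nonnegative and sum to at most one along every trajectory.

For a randomized Markov policy $\pi$, let $Q^\pi$, $V^\pi$ and $J(\pi)$ be its action values, state values and expected return, and let $d_h^\pi$ be the law of $x_h$. The optimal values are $Q^*$, $V^*$ and $J^*$. The learner knows a finite class $\mathcal F$ of functions from state-action pairs to $[0,1]$.

**Assumption 2.1 (All-policy realizability).** For every randomized Markov policy $\pi$, there is $f\in\mathcal F$ with $\|f-Q^\pi\|_\infty\le\eta$.

The tolerance $\eta$ lets us replace an infinite class by a finite net. We fix $g^*\in\mathcal F$ with $\|g^*-Q^*\|_\infty\le\eta$ and call it the true candidate.

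### 2.2. Instruments on the true support

The importance of a state is measured by

$$
\Delta(s)=V^*(s)-\min_aQ^*(s,a).
$$

**Theorem 2.1 (Necessary condition).** Suppose Assumption 2.1 holds, and let $\alpha>0$. Let $u:\mathcal S_t\to[-2,2]$ vanish wherever $\Delta<\alpha/2$. Then for any Markov policy $\pi_0$, there are $f_1,f_2\in\mathcal F$ such that

$$
\Big|E^{\pi_0}[u(s_t)\mid x_h]-\frac4\alpha(f_1-f_2)(x_h)\Big|\le\frac{8\eta}{\alpha}
\qquad\text{for all }h<t\text{ and all }x_h. \tag{2.1}
$$

This is the nonlinear form of an observation of Weisz, György and Szepesvári (2023). It gives a completeness property for *every* bounded function on the important states. It gives nothing on the other states. For instance, if $\Delta\equiv0$, all policies have the same value function. Assumption 2.1 then concerns one member of $\mathcal F$, and the backups of the other members are unrestricted.

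The important states are unknown. We use (2.1) as a testable implication of the claim that a given set of states is important.

## 3. Focused GMM

### 3.1. Definition

Fix a default action $a_0$ and tuning parameters $\alpha,\zeta>0$ and $B\ge2$. The support and policy of $g\in\mathcal F$ are

$$
S_g=\{s:V_g(s)-g(s,a_0)>\alpha\},\qquad
\pi_g(s)=\begin{cases}a_g(s),&s\in S_g,\\ a_0,&s\notin S_g.\end{cases}
$$

Thus $s\in S_g$ if and only if $\pi_g(s)\ne a_0$. For $0\le h\le H$, let $\nu$ be the first $t>h$ with $s_t\in S_g$, or $H+1$ if there is none. With $r_0=0$, put

$$
Y_h^g=\sum_{t=h}^{\nu-1}r_t+V_g(s_\nu).
$$

The *claim* $v_g$ is the mean of $Y_0^g$ when $a_0$ is always played.

Let $\mathcal G\subset\mathcal F$ be a nonempty set of surviving candidates, and let $\omega(s,a)$ be the fraction of $f\in\mathcal G$ with $\pi_f(s)=a$. Let $\bar\pi$ draw $f$ uniformly from $\mathcal G$ at the start of an episode and then follow $\pi_f$.

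A *probe* $(\pi,h)$ is an episode that follows $\pi$ before layer $h$, draws $a_h$ from $\omega(s_h,\cdot)$, and plays $a_0$ afterwards. We write $E_{\pi,h}$ for its expectation and $\hat E_{\pi,h}$ for an average over $n$ independent probes. The residual of $g$, focused on the supports of $g$ and $f$, is

$$
U_h^{g,f}=\big(V_g(s_h)-Y_h^g\big)\,I\{a_h=\pi_g(s_h)=\pi_f(s_h)\ne a_0\}\,
\frac{I\{\omega(x_h)\ge1/B\}}{B\,\omega(x_h)^2}. \tag{3.1}
$$

Let $\mathcal W$ consist of the functions $4(f_1-f_2)/\alpha$, with $f_1,f_2\in\mathcal F$, truncated to $[-2,2]$. In a probe at layer $h$ we abbreviate $w(x_{h-1})$ to $w$, and we set $w=0$ when $h=1$. The two FGMM criteria are

$$
L_1(g)=\max_{h\le H,\ f\in\mathcal G,\ w\in\mathcal W}
\big|\hat E_{\bar\pi,h}[U_h^{g,f}\operatorname{sgn}w]\big|, \tag{3.2}
$$

$$
L_2(f\mid g)=\max_{2\le h\le H}\ \min_{w\in\mathcal W}\
\max\Big\{\big|\hat E_{\bar\pi,h}[(U_h^{g,f}-w)\operatorname{sgn}w]\big|,\
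\big|\hat E_{\pi_g,h}[U_h^{g,f}-w]\big|\Big\}. \tag{3.3}
$$

We take $L_2=0$ if $H=1$. The procedure is as follows.

1. Play $a_0$ throughout $n$ episodes, and let $\hat v_g$ be the average of $Y_0^g$. Set $\mathcal G=\mathcal F$.
2. Draw $g$ uniformly from $\mathcal G$. Let $\hat J$ be the average return of $\pi_g$ over $n$ episodes. For each $h$, run $n$ probes $(\bar\pi,h)$ and $n$ probes $(\pi_g,h)$.
3. Delete from $\mathcal G$ every $f$ that satisfies at least one of
$$
\text{(a) }\hat v_f\le\hat J+\varepsilon/2,\qquad
\text{(b) }L_1(f)>2\zeta,\qquad
\text{(c) }L_2(f\mid g)>2\zeta .
$$
4. Repeat steps 2 and 3 with fresh episodes until $\mathcal G$ is empty or $T$ rounds are complete. Return the policy $\hat\pi$ that had the largest $\hat J$.

### 3.2. Rationales behind the construction

#### 3.2.1. Focusing on the support

The residual $V_g(s_h)-Y_h^g$ runs from one visit to $S_g$ until the next. These residuals telescope along an episode of $\pi_g$. Hence the whole gap between $v_g$ and $J(\pi_g)$ is attributed to states of $S_g$. One-step residuals would also place errors on states that no candidate regards as important, where Theorem 2.1 could never be invoked.

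Every candidate plays $a_0$ between visits to its support. A single set of probes therefore measures the residuals of all candidates.

#### 3.2.2. The second set of moment conditions

Criterion $L_1$ is a test of average Bellman error [Jiang et al. (2017)]. Its instruments are built from other candidates, as in Xie and Jiang (2021). A false $g$ may pass this test under $\bar\pi$ and still fail under its own policy, because errors of opposite signs cancel under $\bar\pi$ but not under $\pi_g$. Deleting only that $g$ could take $N$ rounds.

Criterion $L_2$ turns such a failure into evidence against the *other* candidates. If $f$ is true, Theorem 2.1 provides one $w$ that approximates the conditional mean of $U_h^{g,f}$ given $x_{h-1}$. That $w$ solves both equations in (3.3).

Now suppose $g$ passes $L_1$. The first equation forces $E_{\bar\pi,h}|w|$ to be small. Since $|w|$ is nonnegative, there is no cancellation, and coverability makes $E_{\pi_g,h}|w|$ small for most $g$. The second equation then cannot hold if $g$ has a substantial error on the support of $f$. Coverability also ensures that most of the error lies at states shared by many supports, so many candidates are deleted at once.

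Fan and Liao (2014) impose over-identification as a high-level assumption. Here it follows from (1.4).

## 4. Sample complexity of online learning

We need (1.4) only for the candidates' policies.

**Assumption 4.1 (Coverability).** For a known $C\ge1$ and every $h$,
$$\sum_x\max_{g\in\mathcal F}d_h^{\pi_g}(x)\le C .$$

Given $\varepsilon,\delta\in(0,1)$, set

$$
B=\frac{64CH}{\varepsilon},\qquad
\theta=\frac{\varepsilon}{16BH},\qquad
\zeta=\frac{\theta^2}{640CH},\qquad
\alpha=\frac{\zeta}{2H},
$$

$$
T=\Big\lceil\frac8\theta\log\frac{2N}{\delta}\Big\rceil,\qquad
n=\Big\lceil\frac{18B^2}{\zeta^2}\log\frac{20THN^4}{\delta}\Big\rceil .
$$

**Theorem 4.1 (Online learning).** Suppose Assumptions 2.1 and 4.1 hold with $\eta\le\zeta^2/(16H)$. Then, with probability at least $1-\delta$,

$$
J(\hat\pi)\ge J^*-\varepsilon .
$$

The procedure uses no resets, and the number of episodes is

$$
O\Big(\frac{C^9H^{15}}{\varepsilon^{12}}\,\log^2\frac{CHN}{\varepsilon\delta}\Big).
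$$

The bound does not involve the number of states or actions. The permitted approximation error is of order $\varepsilon^8/(C^6H^{11})$ and does not depend on $N$. We have not tried to optimize the exponents.

**Example 4.1 (High-dimensional sparse models).** Suppose $Q^\pi(x_h)=\phi(x_h)^T\beta_h^\pi$ with $\phi\in[-1,1]^p$. Let each $\beta_h^\pi$ have at most $k$ nonzero entries, bounded by $K$, in positions that may depend on $\pi$. Rounding the entries to multiples of $\eta/k$ and truncating the functions to $[0,1]$ gives

$$\log N\le kH\log\{p(2Kk/\eta+3)\}.$$

The number of episodes is then polynomial in $k$ and $\log p$. The linear theory would give a polynomial in $p$.

**Example 4.2 (Nonlinear parametric models).** Suppose every $Q^\pi$ belongs to a family that is $K$-Lipschitz, in the supremum norm, in a parameter ranging over the unit ball of $\mathbb R^D$. Neural networks with bounded inputs and weights are an instance. A net gives $\log N\le D\log(1+2K/\eta)$, so the number of episodes is polynomial in $D$ and $\log K$.

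**Remark 4.1.** Suppose instead that a class $\mathcal V$ approximates every state-value function $V^\pi$. On layer $h$, the function $Q^\pi(\cdot,a)$ is the state-value function of the policy that plays $a$ there and follows $\pi$ afterwards. Hence Assumption 2.1 holds with $\log N\le H|\mathcal A|\log|\mathcal V|$. As far as polynomial sample complexity is concerned, Theorem 4.1 thus removes both resets and the pushforward condition from the all-policy result of Mhammedi, Foster and Rakhlin (2024).

**Remark 4.2.** Some condition like Assumption 4.1 is necessary. Consider the binary tree with one unknown rewarding leaf [Krishnamurthy, Agarwal and Langford (2016)]. Every $Q^\pi$ vanishes off the path to that leaf, so Assumption 2.1 holds with $\log N=O(H\log(2/\eta))$. Finding the leaf takes $\Omega(2^H)$ episodes.

## 5. Offline trajectories

Focusing also works when the data are $n$ independent episodes of an unknown Markov policy $\pi_b$. In this section $\hat E$ is the average over these episodes.

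**Assumption 5.1 (Concentrability).** For a known $C\ge1$, we have $d_h^\pi\le C\,d_h^{\pi_b}$ for all $h$ and all Markov policies $\pi$.

Reset the tuning parameters to $\alpha=\varepsilon/(2H)$ and $\zeta=\varepsilon/(80C^2H^2)$. The behavior policy now takes the place of the default action, so the support becomes

$$
\tilde S_g=\{s:V_g(s)-\min_ag(s,a)>\alpha\}.
$$

With $\nu$ the first $t>h$ such that $s_t\in\tilde S_g$, or $H+1$ if there is none, put

$$
Y_h^{g,f}=\sum_{t=h}^{\nu-1}r_t+f\big(s_\nu,a_g(s_\nu)\big).
$$

Let $\mathcal Z$ consist of the instruments

$$
\operatorname{sgn}\Big\{f-f_0-\frac4\alpha\sum_{t=1}^H(f_t-f_t')\Big\},\qquad f,f_0,f_t,f_t'\in\mathcal F .
$$

The solutions of the moment conditions focused on $g$ are

$$
\mathcal F_g=\Big\{f\in\mathcal F:\ \max_{h\le H,\ z\in\mathcal Z}
\big|\hat E\big[z(x_h)\big(f(x_h)-Y_h^{g,f}\big)\big]\big|\le2\zeta\Big\}.
$$

Call $g$ *identified* if $\mathcal F_g$ is nonempty and

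$$
\hat E|f(x_h)-f'(x_h)|\le9CH\zeta\qquad\text{for all }f,f'\in\mathcal F_g\text{ and all }h.
$$

This requirement adapts the width check of Tkachuk, Weisz and Szepesvári (2024). Let $(\hat g,\hat f)$ maximize $\hat EV_f(s_1)$ over identified $g$ and $f\in\mathcal F_g$, and let $\hat\pi(s)=a_{\hat f}(s)$. If no candidate is identified, return any policy.

**Theorem 5.1 (Offline learning).** Suppose Assumptions 2.1 and 5.1 hold with $\eta\le\alpha\zeta/(18H)$. If

$$
n\ge\frac{8}{\zeta^2}\log\frac{6HN^{2H+4}}{\delta},
$$

then $J(\hat\pi)\ge J^*-\varepsilon$ with probability at least $1-\delta$.

The required sample size is $O\big(C^4H^4\varepsilon^{-2}(H\log N+\log(1/\delta))\big)$. In view of Foster et al. (2022), trajectories cannot be replaced by isolated transitions from an arbitrary covering distribution.

## 6. Conclusion and discussion

Under coverage, Bellman completeness can be replaced by realizability of the value functions of all policies. This holds online and for offline trajectories, and for an arbitrary function class. Completeness is needed only at states where the action matters, and there realizability provides it. The unknown location of those states is a variable selection problem, which focused and over-identified moment conditions solve.

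The results are statistical. Both procedures enumerate tuples of candidates, and an efficient implementation is left for future work. So is the optimal dependence on $C$, $H$ and $\varepsilon$ in Theorem 4.1. The proofs use the value functions of suboptimal policies through Theorem 2.1, and they do not apply when only $Q^*$ is realizable.

## Appendix A: Proofs for Section 2

**Proof of Theorem 2.1.** For $\lambda:\mathcal S_t\to[0,1]$, define a Markov policy $\pi^\lambda$ as follows. Before layer $t$ it follows $\pi_0$. At $s\in\mathcal S_t$ it plays a minimizer of $Q^*(s,\cdot)$ with probability $\lambda(s)$, and a maximizer otherwise. After layer $t$ it acts optimally. Its state value on $\mathcal S_t$ is $V^*-\lambda\Delta$. Hence, for $h<t$,

$$
Q^{\pi^\lambda}(x_h)=E^{\pi_0}\Big[\sum_{i=h}^{t-1}r_i+V^*(s_t)-\lambda(s_t)\Delta(s_t)\,\Big|\,x_h\Big].
$$

Let $\lambda_\pm=\alpha u_\pm/(4\Delta)$ where $u\ne0$, and $\lambda_\pm=0$ elsewhere. By the assumptions on $u$, these take values in $[0,1]$. Subtracting gives

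$$
Q^{\pi^{\lambda_-}}(x_h)-Q^{\pi^{\lambda_+}}(x_h)=\frac\alpha4E^{\pi_0}[u(s_t)\mid x_h].
$$

Take $f_1$ and $f_2$ within $\eta$ of these two value functions. ∎

## Appendix B: Proofs for Section 4

### B.1. Preliminaries

For $s\in S_g\cap\mathcal S_h$, let $u_g(s)$ be the mean of $V_g(s)-Y_h^g$ when one plays $\pi_g(s)$ at $s$ and $a_0$ afterwards. Put $u_g=0$ off $S_g$. Then $-2\le u_g\le1$. For a given surviving set $\mathcal G$, define

$$
u_{g,f}(s)=u_g(s)\,I\{\pi_f(s)=\pi_g(s)\}\,
\frac{I\{\omega(s,\pi_g(s))\ge1/B\}}{B\,\omega(s,\pi_g(s))}.
$$

This is $u_g$ multiplied by a factor in $[0,1]$, and it vanishes off $S_g\cap S_f$. In any probe at layer $h$,

$$
E[U_h^{g,f}\mid\text{the history up to }s_h]=u_{g,f}(s_h). \tag{B.1}
$$

By the definition of $\omega$,

$$
\frac1{|\mathcal G|}\sum_{f\in\mathcal G}u_{g,f}(s)
=\frac1B\,u_g(s)\,I\{\omega(s,\pi_g(s))\ge1/B\}. \tag{B.2}
$$

Along any episode, telescoping over successive visits to $S_g$ gives

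$$
Y_0^g-\sum_{h=1}^Hr_h=\sum_{h=1}^HI\{s_h\in S_g\}\big(V_g(s_h)-Y_h^g\big).
$$

The policy $\pi_g$ plays $a_0$ off $S_g$. Taking expectations under $\pi_g$ therefore yields

$$
v_g-J(\pi_g)=\sum_{h=1}^HE^{\pi_g}u_g(s_h). \tag{B.3}
$$

Let $\mathcal E$ be the event that every average computed by the procedure is within $\zeta$ of its expectation. Given the earlier rounds and the current draw, each is an average of $n$ independent variables bounded in absolute value by $2B+2\le3B$. There are $N$ averages in step 1 and at most $4HN^4$ in each round. Hoeffding's inequality gives

$$
P(\mathcal E^c)\le10\,THN^4\exp\{-n\zeta^2/(18B^2)\}\le\delta/2 .
$$

### B.2. The true candidate passes both tests

**Lemma B.1.** We have $v_{g^*}\ge J^*-\zeta$. On $\mathcal E$, the candidate $g^*$ never satisfies (b) or (c).

*Proof.* The condition on $\eta$ reads $\eta\le\alpha\zeta/8$, so $\eta\le\alpha/4$. Write $\gamma(s)=V^*(s)-Q^*(s,a_0)$. Then $0\le\gamma\le3\alpha/2$ off $S_{g^*}$, and $\Delta\ge\gamma\ge\alpha/2$ on $S_{g^*}$.

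Suppose $a_0$ is played after layer $h$, and let $\nu$ be the next visit to $S_{g^*}$. The Bellman equation and optional stopping give

$$
Q^*(x_h)=E\Big[\sum_{t=h}^{\nu-1}r_t+V^*(s_\nu)+\sum_{t=h+1}^{\nu-1}\gamma(s_t)\,\Big|\,x_h\Big].
$$

It follows that

$$|u_{g^*}|\le2\eta+3H\alpha/2\le2H\alpha=\zeta.$$

The same identity at $h=0$, with $J^*$ on the left, gives $v_{g^*}\ge J^*-\eta-3H\alpha/2\ge J^*-\zeta$.

By (B.1), every expectation underlying $L_1(g^*)$ is at most $\zeta$ in absolute value. Thus $L_1(g^*)\le2\zeta$ on $\mathcal E$.

Now fix any $g$ and any $h\ge2$. The function $u_{g,g^*}$ is bounded by $2$ and vanishes where $\Delta<\alpha/2$. By Theorem 2.1 there is $w\in\mathcal W$ with

$$
\big|E[u_{g,g^*}(s_h)\mid x_{h-1}]-w(x_{h-1})\big|\le8\eta/\alpha\le\zeta .
$$

Truncation to $[-2,2]$ does not increase this error. By (B.1), both expectations in (3.3) are at most $\zeta$ in absolute value for this $w$. Thus $L_2(g^*\mid g)\le2\zeta$ on $\mathcal E$. ∎

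### B.3. Most candidates are typical

Put $M=32CH/\theta$, so that $\zeta=\theta/(20M)$. Let $\bar d_h$ be the average of $d_h^{\pi_f}$ over $f\in\mathcal G$. Call $g\in\mathcal G$ *typical* if

$$
\sum_hP^{\pi_g}\{\omega(x_h)<1/B\}\le\frac{8CH}{B}=\frac\varepsilon8, \tag{B.4}
$$

$$
\sum_h\sum_x\big(d_h^{\pi_g}(x)-M\bar d_h(x)\big)_+\le\frac{8CH}{M}=\frac\theta4, \tag{B.5}
$$

and at least $|\mathcal G|/8$ candidates $f\in\mathcal G$ have $\hat v_f\le\hat v_g$.

**Lemma B.2.** A uniform draw $g$ from $\mathcal G$ is typical with probability at least $5/8$.

*Proof.* Let $D_h(x)=\max_{f\in\mathcal F}d_h^{\pi_f}(x)$, so that $\sum_xD_h(x)\le C$. Write $E_g$ and $P_g$ for averages over the draw.

We have $d_h^{\pi_g}(s,a)=0$ unless $\pi_g(s)=a$. Hence $E_gd_h^{\pi_g}(x)\le D_h(x)\omega(x)$, and the left side of (B.4) has mean at most $CH/B$.

By Markov's inequality, $P_g\{d_h^{\pi_g}(x)>M\bar d_h(x)\}\le1/M$ for every $x$. Hence the left side of (B.5) has mean at most $\sum_{h,x}D_h(x)/M\le CH/M$.

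By Markov's inequality again, each of (B.4) and (B.5) fails with probability at most $1/8$. The last requirement fails for fewer than $|\mathcal G|/8$ candidates, since all of them have a value of $\hat v$ no larger than the largest among them. ∎

### B.4. Over-identification deletes many candidates

Let $L_1^\circ$ be (3.2) with expectations in place of averages. It is determined by $\mathcal G$.

**Lemma B.3.** Suppose the drawn $g$ is typical and $L_1^\circ(g)\le3\zeta$. On $\mathcal E$, the round deletes at least $\theta|\mathcal G|$ candidates.

*Proof.* If $\hat v_g\le\hat J+\varepsilon/2$, rule (a) deletes every $f$ with $\hat v_f\le\hat v_g$. There are at least $|\mathcal G|/8\ge\theta|\mathcal G|$ of them.

Otherwise $v_g-J(\pi_g)\ge\varepsilon/2-2\zeta\ge\varepsilon/4$. By (B.3), (B.4) and $u_g\le1$,

$$
\sum_hE^{\pi_g}\big[u_g(s_h)I\{\omega(x_h)\ge1/B\}\big]\ge\varepsilon/8 .
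$$

By (B.1) and (B.2), there is therefore a layer $h$ at which the numbers $m_f=E_{\pi_g,h}U_h^{g,f}$ satisfy

$$
\frac1{|\mathcal G|}\sum_{f\in\mathcal G}m_f\ge\frac{\varepsilon}{8HB}=2\theta .
$$

We must have $h\ge2$. Indeed, the probes $(\pi_g,1)$ and $(\bar\pi,1)$ have the same law, so $h=1$ would give $|m_f|\le L_1^\circ(g)\le3\zeta<2\theta$ for every $f$.

Since $m_f\le1$, at least $\theta|\mathcal G|$ candidates have $m_f\ge\theta$. We show that each of them satisfies (c). Suppose one such $f$ does not. On $\mathcal E$, there is then $w\in\mathcal W$ with

$$
\big|E_{\bar\pi,h}[(U_h^{g,f}-w)\operatorname{sgn}w]\big|\le3\zeta,\qquad
\big|m_f-E_{\pi_g,h}w\big|\le3\zeta .
$$

The first inequality and $L_1^\circ(g)\le3\zeta$ give

$$
\sum_x\bar d_{h-1}(x)|w(x)|=E_{\bar\pi,h}|w|\le6\zeta .
$$

The second inequality, (B.5) and $|w|\le2$ now give

$$
\theta\le m_f\le3\zeta+\sum_xd_{h-1}^{\pi_g}(x)|w(x)|
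\le3\zeta+6M\zeta+\frac\theta2
\le9M\zeta+\frac\theta2=\frac{19}{20}\theta .
$$

This is a contradiction. ∎

### B.5. Proof of Theorem 4.1

Call a round *productive* if at least one of the following holds:

- $\mathcal G$ is already empty;
- at least $|\mathcal G|/8$ candidates $f\in\mathcal G$ have $L_1^\circ(f)>3\zeta$;
- the drawn $g$ is typical and $L_1^\circ(g)\le3\zeta$.

The first two conditions are determined by the earlier rounds. If both fail, Lemma B.2 shows that the third has conditional probability at least $5/8-1/8=1/2$. By the Azuma–Hoeffding inequality, at least $T/4$ of the $T$ rounds are productive, except with probability $e^{-T/8}\le\delta/2$.

On $\mathcal E$, each productive round multiplies $|\mathcal G|$ by at most $1-\theta$. This follows from rule (b) under the second condition and from Lemma B.3 under the third. Since $Ne^{-\theta T/4}<1$, with probability at least $1-\delta$ the event $\mathcal E$ holds and $\mathcal G$ ends up empty.

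In that case $g^*$ is deleted in some round, and by Lemma B.1 it is deleted by rule (a). With $\hat J$ the estimate from that round, the choice of $\hat\pi$ gives

$$
J(\hat\pi)\ge\hat J-\zeta\ge\hat v_{g^*}-\varepsilon/2-\zeta\ge J^*-\varepsilon/2-3\zeta\ge J^*-\varepsilon .
$$

The number of episodes is at most $n\{1+T(2H+1)\}$. The stated order follows because $B$, $1/\theta$ and $1/\zeta$ are constant multiples of $CH/\varepsilon$, $CH^2/\varepsilon^2$ and $C^3H^5/\varepsilon^4$, respectively. ∎

## Appendix C: Proofs for Section 5

Here $E$ is expectation under $\pi_b$, and $\|e\|_h=E|e(x_h)|$. The procedure computes at most $3HN^{2H+4}$ averages of variables in $[-2,2]$. By Hoeffding's inequality, all are within $\zeta$ of their expectations with probability at least $1-\delta$. We work on that event.

Let $\tilde\pi_g$ play $a_g$ on $\tilde S_g$ and follow $\pi_b$ elsewhere. Write $q^g=Q^{\tilde\pi_g}$, and choose $f^g\in\mathcal F$ within $\eta$ of $q^g$. The policies $\tilde\pi_g$ and $\pi_b$ agree off $\tilde S_g$, so

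$$
q^g(x_h)=E[Y_h^{g,q^g}\mid x_h]. \tag{C.1}
$$

Hence $|f^g(x_h)-E[Y_h^{g,f^g}\mid x_h]|\le2\eta\le\zeta$, and $f^g\in\mathcal F_g$ for every $g$.

**Lemma C.1.** The true candidate $g^*$ is identified.

*Proof.* Write $g=g^*$, and fix $f\in\mathcal F_g$ and $h$. Put

$$
e=f-q^g,\qquad u(s)=e(s,a_g(s)),\qquad b(x_h)=f(x_h)-E[Y_h^{g,f}\mid x_h].
$$

By (C.1),

$$
b(x_h)=e(x_h)-E[u(s_\nu)\mid x_h]. \tag{C.2}
$$

For $s\in\mathcal S_t$, let $k(s)$ be the mean of $u$ at the first visit to $\tilde S_g$ strictly after $t$, given $s_t=s$. Telescoping over successive visits, and using that $\pi_b$ is Markov, we obtain

$$
E[u(s_\nu)\mid x_h]=\sum_{t>h}E\big[I\{s_t\in\tilde S_g\}(u-k)(s_t)\,\big|\,x_h\big].
$$

We have $|u-k|\le2$, and $\Delta\ge\alpha-2\eta\ge\alpha/2$ on $\tilde S_g$. Apply Theorem 2.1 with $\pi_0=\pi_b$ to each term. On layer $h$, it follows that $b$ is within $\eta+8H\eta/\alpha\le\zeta/2$ of a function

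$$
\tilde b=f-f^g-\frac4\alpha\sum_{t>h}(f_t-f_t').
$$

Since $\operatorname{sgn}\tilde b\in\mathcal Z$ and $f\in\mathcal F_g$,

$$
\|b\|_h\le E[b(x_h)\operatorname{sgn}\tilde b(x_h)]+\zeta\le4\zeta .
$$

This holds for every $h$. Iterating (C.2) gives

$$
|e(x_h)|\le E^{\tilde\pi_g}\Big[\sum_{t\ge h}|b(x_t)|\,\Big|\,x_h\Big].
$$

Apply Assumption 5.1 to the policy that follows $\pi_b$ through layer $h$ and $\tilde\pi_g$ afterwards. We get $\|e\|_h\le4CH\zeta$. Any two members of $\mathcal F_g$ are therefore within $8CH\zeta+\zeta\le9CH\zeta$ in empirical mean absolute difference. ∎

**Proof of Theorem 5.1.** Write $q=q^{\hat g}$ and $e=\hat f-q$. Since $\hat g$ is identified and $f^{\hat g}\in\mathcal F_{\hat g}$, for every $h$,

$$
\|e\|_h\le9CH\zeta+\zeta+\eta\le\kappa,\qquad\text{where }\kappa=11CH\zeta .
$$

Because $q$ is the value function of a policy, $q(x_h)\le E[r_h+V_q(s_{h+1})\mid x_h]$. Summing along $\hat\pi$, and using that $\hat\pi$ is greedy for $\hat f$, we obtain

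$$
\begin{aligned}
EV_q(s_1)-J(\hat\pi)&\le\sum_hE^{\hat\pi}\big[V_q(s_h)-q(x_h)\big]\\
&\le\sum_hE^{\hat\pi}\big[|e(s_h,a_q(s_h))|+|e(x_h)|\big]\le2CH\kappa .
\end{aligned}
$$

The last step applies Assumption 5.1 to $\hat\pi$, and to the policies that follow $\hat\pi$ before layer $h$ and play $a_q$ there. The same assumption gives

$$EV_{\hat f}(s_1)\le EV_q(s_1)+C\kappa.$$

By Lemma C.1, the pair $(g^*,f^{g^*})$ is feasible in the maximization that defines $\hat f$. Hence

$$
EV_{\hat f}(s_1)\ge EV_{f^{g^*}}(s_1)-2\zeta\ge J(\tilde\pi_{g^*})-\eta-2\zeta .
$$

Every action played by $\tilde\pi_{g^*}$ satisfies $V^*(s)-Q^*(s,a)\le\alpha+2\eta$. Thus $J(\tilde\pi_{g^*})\ge J^*-H(\alpha+2\eta)$. Combining these bounds,

$$
J^*-J(\hat\pi)\le H\alpha+3H\eta+2\zeta+3CH\kappa\le\frac\varepsilon2+36C^2H^2\zeta<\varepsilon .\qquad∎
$$
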